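\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\title{The Tight Hamiltonicity Game Has Linear Critical Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Maker-Breaker game on the complete $k$-uniform hypergraph with $n$ vertices in which Maker takes one edge per round, Breaker takes $b$ edges, and Maker wants to own a tight Hamilton cycle. We prove that for every fixed $k\ge3$ the critical bias of this game is $\Theta(n)$, as the threshold for random hypergraphs predicts. This settles, up to a constant factor, the tight case of a problem of Bennett, Frieze and Pegden.

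The main tool is a deterministic criterion for tight Hamiltonicity that applies to hypergraphs of bounded codegree. It is proved by estimating the multilinear coefficient of the generating polynomial of closed walks.
\end{abstract}

\section{Introduction}

A $(1,b)$ \emph{Maker-Breaker game} is specified by a finite board and a family $\mathcal F$ of subsets of the board. The players take turns. Maker takes one free element in each turn and Breaker takes $b$. Maker wins if he ends up with all the elements of a member of $\mathcal F$, and Breaker wins otherwise. A larger $b$ can only help Breaker. The least $b$ for which Breaker wins is the \emph{critical bias}, denoted by $b^*$.

The study of $b^*$ goes back to Chv\'atal and Erd\H{o}s \cite{CE}. For games on the edges of $K_n$, Gebauer and Szab\'o \cite{GS} showed that $b^*=(1+o(1))n/\ln n$ when Maker's goal is a spanning tree, and Krivelevich \cite{K} obtained the same value for a Hamilton cycle. In both cases $1/b^*$ is asymptotically the threshold probability of the property in a random graph. This agreement is not automatic, and it fails badly when the goal is a triangle \cite{CE}.

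Now let the board be the edge set of the complete $k$-uniform hypergraph $K_n^{(k)}$, where $k\ge3$. A \emph{Hamilton $\ell$-cycle} is given by a cyclic ordering of the vertices. Its edges are the intervals of $k$ vertices starting at every $(k-\ell)$th position. When $\ell=k-1$, all the intervals are edges and the cycle is called \emph{tight}. We denote by $\mathcal H_k(n)$ the game in which Maker's goal is a tight Hamilton cycle.

Bennett, Frieze and Pegden \cite{BFP} found the asymptotic critical bias for Berge Hamilton cycles. They also proved that for $\ell<k/2$ Maker builds a Hamilton $\ell$-cycle whenever $b\le n/(2k\ln n)$, and they left the range $k/2\le\ell<k$ open. The threshold probability for a tight Hamilton cycle is $e/n$, by results of Dudek and Frieze \cite{DF} and of Narayanan and Schacht \cite{NaS}. A recent theorem of Nenadov \cite{N} turns such thresholds into winning strategies in Waiter-Client games, but the triangle game shows that it has no general Maker-Breaker analogue. We prove that for $\mathcal H_k(n)$ the prediction has the right order.

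\begin{theorem}\label{main}
For every fixed $k\ge3$, the critical bias of $\mathcal H_k(n)$ is $\Theta(n)$.
\end{theorem}

Theorem \ref{main} is the combination of the following two statements. Both hold regardless of who starts.

\begin{theorem}\label{breaker}
Let $k\ge3$ and $\eps>0$. If $n$ is large and $b\ge(1+\eps)n/e$, then Breaker wins the $(1,b)$ game $\mathcal H_k(n)$.
\end{theorem}

\begin{theorem}\label{maker}
For every $k\ge3$ there is $c>0$ such that, if $n$ is large and $b\le cn$, then Maker wins the $(1,b)$ game $\mathcal H_k(n)$.
\end{theorem}

\noindent\textbf{Remark:} A tight Hamilton cycle contains a Hamilton $\ell$-cycle whenever $k-\ell$ divides $n$. Hence Theorem \ref{maker} gives a linear lower bound for every $\ell<k$, including the whole range left open in \cite{BFP}.

\medskip
Theorem \ref{breaker} is a routine application of Beck's criterion, and our work goes into Theorem \ref{maker}. A standard plan, due to Bednarska and \L uczak \cite{BL} and developed by Ferber, Krivelevich and Naves \cite{FKN}, is to let Maker claim most of a random structure and then to apply a resilience theorem. For tight cycles, Allen, Parczyk and Pfenninger \cite{APP} proved such a theorem for edge probability $n^{\gamma-1}$, with any fixed $\gamma>0$, under a minimum codegree condition. At linear bias, however, Maker's average codegree is bounded, and Breaker can make some codegrees zero by playing the box game of \cite{CE}. Even in the absence of an adversary, the absorbing constructions of \cite{AKPP,NS} need polylogarithmic codegree.

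We therefore prove a different criterion, Theorem \ref{criterion}. It says that a hypergraph is tightly Hamiltonian if it carries a random walk that visits all vertices equally often, mixes quickly, and does not favor any pair of vertices too much. Its proof expands a generating polynomial around the all-ones vector. Expansions of this kind were used for permanents by McCullagh \cite{Mc}, and for transversals in Latin squares by Eberhard, Manners and Mrazovi\'c \cite{EMM}.

\subsection{Notation and terminology}

Throughout, $k\ge3$ is fixed, $V=\{1,\dots,n\}$, and $n$ is sufficiently large. A \emph{$k$-graph} is a $k$-uniform hypergraph on $V$. A \emph{face} is a $(k-1)$-subset of $V$, and its \emph{degree} is the number of edges containing it. The \emph{link} of a $(k-2)$-set $A$ is the graph of all pairs that complete $A$ to an edge. The random $k$-graph $G^{(k)}(n,p)$ contains each $k$-set independently with probability $p$. An event holds \emph{typically} if its probability tends to $1$.

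Given $u,v\in V$, a term of a sequence of vertices is \emph{old} if it equals $u$, $v$, or an earlier term.

For $x,y\in\C^n$ we put $\langle x,y\rangle=\sum x_vy_v$, without conjugation. We write $\avg(x)=\frac1n\sum x_v$ and $x^\circ=x-\avg(x)\one$. The vector $x_{<v}$ is obtained from $x$ by setting the coordinates $v,\dots,n$ to zero. The symbol $\|\cdot\|$ denotes the Euclidean norm or the corresponding operator norm. We often use that the norm of a matrix is at most its largest absolute row or column sum. Implicit constants depend on $k$ only. We fix
$$\theta=10^{-4},\qquad a=1/20,\qquad \kappa=n^{\theta-1}.$$

\section{Auxiliary results}

\subsection{Breaker's criterion}

\begin{theorem}[\cite{Beck}, Theorem 20.1]\label{beck}
If $\sum_{F\in\mathcal F}(1+b)^{-|F|}<1/(1+b)$, then Breaker wins the $(1,b)$ game $\mathcal F$, whoever starts.
\end{theorem}

\subsection{Concentration inequalities}

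For $m\in\C$ with $|m|<3/2$, let $\mu_m$ be the probability measure on the circle $|z|=3$ whose density with respect to the uniform measure is $\rho_m(z)=1+\frac29\re(\overline mz)$. Its first moment is $m$, and $\int z^j\,d\mu_m=0$ for $j\ge2$. So for every entire function $g$,
\begin{equation}\label{moments}
\int g\,d\mu_m=g(0)+mg'(0).
\end{equation}
In this subsection and the next, expectations refer to independent variables $z_1,\dots,z_n$ with law $\mu_1$, and $\xi=z-\one$. Thus $\E\xi_v=0$ and $|\xi_v|\le4$. If each $c_v$ is determined by $\xi_1,\dots,\xi_{v-1}$ and $\|c\|\le r$ always, then Hoeffding's lemma gives
\begin{equation}\label{hoeff}
\E\exp(\re\langle c,\xi\rangle)\le\exp(5r^2).
\end{equation}

The uniform measure on a circle satisfies a logarithmic Sobolev inequality. Such an inequality survives bounded changes of density and taking products \cite[Chapter 5]{Led}. As $1/3\le\rho_1\le5/3$, this gives part (i) below. Part (ii) is its consequence due to Aida and Stroock \cite{AS}.

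\begin{lemma}\label{lsi}
There is an absolute constant $C$ such that for every real Lipschitz function $Z$ of $\xi$:
\begin{enumerate}
\item[(i)] $\E[Ze^Z]-\E e^Z\ln\E e^Z\le C\,\E[\|\nabla Z\|^2e^Z]$;
\item[(ii)] $(\E|Z-\E Z|^q)^{1/q}\le C\sqrt q\,(\E\|\nabla Z\|^q)^{1/q}$ for every $q\ge2$.
\end{enumerate}
\end{lemma}

We use Azuma's inequality, and also its matrix version.

\begin{lemma}[\cite{Tr}, Theorem 7.1, applied to Hermitian dilations]\label{tropp}
If $N_1,\dots,N_n$ are complex $n\times n$ martingale differences with $\|N_x\|\le\alpha$, then $\Pr(\|\sum N_x\|\ge s)\le2n\exp(-s^2/(8n\alpha^2))$.
\end{lemma}

Finally, we need a theorem of Le, Levina and Vershynin on sparse random graphs.

\begin{theorem}[\cite{LLV}]\label{llv}
There is an absolute constant $C$ such that for every $r\ge1$ the random graph $G(n,d/n)$, with adjacency matrix $A$, has the following property with probability at least $1-n^{-r}$. Choose any set of at most $10n/d$ vertices and remove the edges touching it. If the resulting graph has adjacency matrix $A'$ and maximum degree $d'$, then $\|A'-\E A\|\le Cr^{3/2}(\sqrt d+\sqrt{d'})$.
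\end{theorem}

\subsection{The multilinear coefficient of a polynomial}

Let $\mathbb D=\{x\in\C^n:\|x\|_\infty\le40\}$. For a function $X$ analytic near $\mathbb D$, write $M(v_1,\dots,v_j)=\sup_{\mathbb D}|\partial_{v_1}\cdots\partial_{v_j}X|$.

\begin{theorem}\label{coef}
There is an absolute constant $\delta>0$ such that the following holds for large $n$. Let $f$ be a real homogeneous polynomial of degree $n$ in $z_1,\dots,z_n$. Let $X$ be analytic near $\mathbb D$ and real on real vectors. Suppose that
\begin{enumerate}
\item[(X1)] $|f(\one+x^\circ)e^{-X(x)}-1|\le1/n$ for all $x\in\mathbb D$;
\item[(X2)] $|X(x)|\le\delta\|x\|^2$ for all $x\in\mathbb D$;
\item[(X3)] for all $u,v\in V$, each of the quantities
$$M(u,v),\qquad\sum_wM(u,v,w),\qquad\sum_wM(u,w,w),\qquad\sum_{w,w'}M(u,w',w,w)$$
is at most $\kappa$.
\end{enumerate}
Then the coefficient of $z_1\cdots z_n$ in $f$ is positive.
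\end{theorem}

Assume these hypotheses for the rest of the subsection, with $\delta$ sufficiently small. By (X2), $X$ and its gradient vanish at $0$. Put
$$I(t)=\E f(\one+t\xi^\circ).$$
This is a real polynomial in $t$. We shall see that the coefficient we want is a positive multiple of an average of $I(t)$ over $t$ near $1$. Writing a multilinear coefficient as an expectation is a familiar device, as in Glynn's formula for the permanent \cite{Gl}.

We first bound the integrand. The comparison of a vector with its conditional means in the next proof follows Chatterjee and Dembo \cite{CD}.

\begin{lemma}\label{expmom}
If $t,\omega\in\C$ satisfy $|t|\le4$ and $|\omega|\le5$, then $\E\exp(\re(\omega X(t\xi)))\le\exp(O(n^{5\theta}))$.
\end{lemma}

\begin{proof}
Put $\Psi(x)=\omega X(tx)$ for $\|x\|_\infty\le10$. Fix $\beta\in(0,1]$, and let $\E_\beta$ denote expectation under the law of $\xi$ tilted by $\exp(\beta\re\Psi)$. We first show that
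\begin{equation}\label{gradbound}
\E_\beta\|\nabla\Psi(\xi)\|^2=O(n^{5\theta}).
\end{equation}

Let $\psi(s)$ be the mean of $\xi_1$ under its law tilted by $\exp(\re(s\xi_1))$. Then $\psi(0)=0$ and $|\psi|\le4$. Also $\psi$ is $9$-Lipschitz, since its directional derivatives are covariances. Define
$$m_v=\psi(\beta\,\partial_v\Psi(\xi)),\qquad e_u=\partial_u\Psi(\xi)-\partial_u\Psi(m).$$
Fix $u$. We have
$$e_u=\sum_v(\xi_v-m_v)b_v,\qquad\text{where}\quad b_v=\int_0^1\partial_u\partial_v\Psi(m+s(\xi-m))\,ds.$$
By (X3), $b_v=O(\kappa)$ and $e_u=O(n\kappa)$.

Fix $v$, and let a prime denote the value obtained when $\xi_v$ is replaced by $0$. By (X3),
$$m_w-m'_w=O(\kappa)\ \text{ for all }w,\qquad b_v-b'_v=O(M(u,v,v)+\kappa^2),\qquad e_u-e'_u=O(n\kappa^2).$$
Moreover, $\Psi(\xi)=\Psi(\xi')+\xi_v\partial_v\Psi(\xi')+O(\kappa)$. So under $\E_\beta$ the conditional mean of $\xi_v$, given the other coordinates, is $m'_v+O(\kappa)$. The primed quantities do not depend on $\xi_v$. Hence
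$$\E_\beta[(\xi_v-m_v)b_v\overline{e_u}]=O(n\kappa^3+n\kappa M(u,v,v)).$$
Summing over $v$ and $u$ gives $\E_\beta\|e\|^2=O(n^3\kappa^3)=O(n^{3\theta})$.

Choose $h$ with $|h_v|=|m_v|$ and $h_v\partial_v\Psi(m)\ge0$ for every $v$. By Cauchy's estimate and (X2),
$$\sum_v|m_v||\partial_v\Psi(m)|\le\max_{|\zeta|=1}|\Psi(m+\zeta h)|\le320\delta\|m\|^2.$$
Since $|m_v|\le9|\partial_v\Psi(m)|+9|e_v|$, we get $\|m\|^2\le2880\delta\|m\|^2+9\|m\|\|e\|$. Thus $\|m\|=O(\|e\|)$. Also $\|\nabla\Psi(m)\|=O(n\kappa\|m\|)$, because $\nabla\Psi(0)=0$. Therefore $\|\nabla\Psi(\xi)\|=O(n^\theta\|e\|)$, which proves \eqref{gradbound}.

We finish with Herbst's argument. By Lemma \ref{lsi}(i) and \eqref{gradbound}, the function $\beta^{-1}\ln\E\exp(\beta\re\Psi)$ has derivative at most $O(n^{5\theta})$ on $(0,1]$. Its limit at $0$ is $\re\E\Psi$. Setting the coordinates of $\xi$ to zero one at a time shows that $\E\Psi=O(\sum_vM(v,v))=O(n^\theta)$.
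\end{proof}

The integrand of $I(t)$ may oscillate, so a lower bound needs more care.

\begin{lemma}\label{positive}
For every real $t\in[1/2,2]$ we have $I(t)\ge\exp(-n^{0.06})$.
\end{lemma}

\begin{proof}
Put $\Psi(x)=X(tx)$ and $F(x)=f(\one+tx^\circ)$. Lemma \ref{expmom} and (X1) give
\begin{equation}\label{F5}
\E|F(\xi)|^5\le\exp(O(n^{5\theta})).
\end{equation}
We remove the large eigenvalues of the Hessian of $\Psi$ by a Gaussian integral, and we remove the remaining oscillation by changing the measure one coordinate at a time.

\medskip\noindent\textbf{Step I: the large eigenvalues.}
The Hessian $A$ of $\Psi$ at $0$ is real and symmetric. It has norm at most $8\delta$, and $(A^2)_{vv}=O(n^{2\theta-1})$ for every $v$. Let $\lambda_i$ be its eigenvalues of absolute value at least $n^{-a}$, with real orthonormal eigenvectors $h_i$. Put $A_1=\sum\lambda_ih_ih_i^T$ and $A_2=A-A_1$, so that $\|A_2\|\le n^{-a}$. Comparison with $(A^2)_{vv}$ gives
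\begin{equation}\label{eig}
\sum_i|\lambda_i|h_i(v)^2=O(n^{a+2\theta-1}),\quad\sum_ih_i(v)^2=O(n^{2a+2\theta-1}),\quad\sum_i|\lambda_i|=O(n^{a+2\theta}).
\end{equation}
Let $Q(x)=\frac12\langle x,A_1x\rangle$ and $Y=\Psi-Q$. The Hessian of $Y$ at $0$ is $A_2$, and its higher derivatives are those of $\Psi$. Using \eqref{eig} and $(A_1^2)_{vv}\le(A^2)_{vv}$, we obtain
\begin{equation}\label{Y2}
\sup|\partial_v^2Y|=O(n^{a+2\theta-1}),\qquad\sum_w\sup|\partial_v\partial_wY|^2=O(n^{2\theta-1}).
\end{equation}

Let $g_i$ be independent standard real Gaussians, independent of $\xi$. Put $y=\sum\sqrt{\lambda_i}\,g_ih_i$, where the square root is imaginary if $\lambda_i<0$. Then $\E_ge^{\langle y,x\rangle}=e^{Q(x)}$, which is the Hubbard--Stratonovich identity. Therefore
\begin{equation}\label{HS}
I(t)=\E_gI^y,\qquad\text{where}\quad I^y=\E_\xi\big[F(\xi)e^{\langle y,\xi\rangle-Q(\xi)}\big].
\end{equation}
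Note that $\langle y,y\rangle=\sum\lambda_ig_i^2$ is real, that $\|y\|^2=\sum|\lambda_i|g_i^2$, and that $A_2y=0$. As $\delta$ is small, \eqref{eig} gives
\begin{equation}\label{chi}
\E_g\exp(125\|y\|^2)\le\exp(O(n^{a+2\theta})).
\end{equation}
Let $\zeta_i$ be complex variables whose real and imaginary parts are independent standard Gaussians. Then
$$e^{5|Q(\xi)|}\le\exp\Big(\tfrac52\sum|\lambda_i||\langle h_i,\xi\rangle|^2\Big)=\E_\zeta\exp\Big(\re\sum\sqrt{5|\lambda_i|}\,\zeta_i\langle h_i,\xi\rangle\Big).$$
Applying \eqref{hoeff} and then \eqref{chi}, we conclude that
\begin{equation}\label{Q5}
\E e^{5|Q(\xi)|}\le\exp(O(n^{a+2\theta})).
\end{equation}

Call $y$ \emph{small} if $\|y\|^2\le n^{a+3\theta}$. By \eqref{chi}, this fails with probability at most $\exp(-n^{a+3\theta})$. If $y$ is small, then \eqref{eig} and the Cauchy--Schwarz inequality give $\|y\|_\infty\le n^{2a-1/2}$. Taylor's theorem and $A_2y=0$ then give
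\begin{equation}\label{Yy}
Y(-y)=O(\|y\|_\infty^3n^2\kappa)=o(1).
\end{equation}

\medskip\noindent\textbf{Step II: the remaining part.}
For small $y$ and $1\le v\le n+1$, let $\xi^{(v)}=(\xi_1,\dots,\xi_{v-1},-y_v,\dots,-y_n)$. For $v\le n$ define
$$u^y_v=\partial_vY(\xi^{(v)}),\qquad r^y_v=Y(\xi^{(v+1)})-Y(\xi^{(v)})-u_v^y(\xi_v+y_v),$$
and put $\Phi^y=\sum_vr_v^y-\frac12\langle u^y,u^y\rangle$. Telescoping yields
\begin{equation}\label{tele}
Y(\xi)-\langle u^y,\xi\rangle-\tfrac12\langle y+u^y,y+u^y\rangle=Y(-y)+\Phi^y-\tfrac12\langle y,y\rangle.
\end{equation}

\begin{claim}\label{conc}
There are a real number $\gamma=O(n^{a+2\theta})$ and an event $\cT$, determined by $\xi$, with $\Pr(\cT^c)\le2\exp(-n^{1.6a})$ such that on $\cT$, uniformly for all small $y$,
$$\|u^y\|_\infty\le2n^{2a-1/2},\qquad\|u^y\|\le n^{2\theta},\qquad\Phi^y=\gamma+o(1).$$
\end{claim}

\noindent\textbf{Proof of Claim \ref{conc}.}
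We begin with $y=0$ and omit the superscript. Let $\Gamma_{vw}=\partial_v\partial_wY(\xi_{<v})$. Write $\Gamma=\Gamma^-+\Gamma^+$, where $\Gamma^-$ consists of the entries with $w<v$. Then $\Gamma^-$ is the Jacobian of $u$, and
$$\Gamma_{vw}=(A_2)_{vw}+\sum_{x<v}\Big(\xi_x\,\partial_x\partial_v\partial_w\Psi(\xi_{<x})+O(M(v,w,x,x))\Big).$$
Consider either of the two parts of $\Gamma$. By (X3), the terms containing $\xi_x$ as a factor form a martingale difference of norm $O(\kappa)$, and the error terms add up to a matrix of norm $O(\kappa)$. The corresponding part of $A_2$ has norm $O(n^{-a}\ln n)$. Indeed, repeated halving splits it into $O(\ln n)$ direct sums of submatrices of $A_2$. So Lemma \ref{tropp} shows that, except with probability $\exp(-n^{2a})$,
\begin{equation}\label{T1}
\|\Gamma^-\|,\ \|\Gamma^+\|\le n^{\theta-a}.
\end{equation}

Next, $u_v=\sum_{w<v}\big(\xi_w\partial_w\partial_vY(\xi_{<w})+O(M(v,w,w))\big)$. By \eqref{Y2}, (X3) and Azuma's inequality, we have $\E\|u\|^2=O(n^{2\theta})$ and, except with probability $\exp(-n^{2a})$,
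\begin{equation}\label{T2}
\|u\|_\infty\le n^{2a-1/2}.
\end{equation}
The gradient of $\|u\|$ has norm $O(\|\Gamma^-\|)$, which is always $O(n^\theta)$ by \eqref{Y2}. Apply Lemma \ref{lsi}(ii) with $q=n^{1.8a}$. In view of \eqref{T1}, the $L^q$ norm of $\|u\|-\E\|u\|$ is $O(n^{\theta-0.1a})=o(1)$. By Markov's inequality, except with probability $\exp(-n^{1.8a})$,
\begin{equation}\label{T3}
\|u\|\le\E\|u\|+1=O(n^\theta).
\end{equation}

For general $y$, the quantity $r^y_v$ equals $(\xi_v+y_v)^2/2$ times a weighted average of $\partial_v^2Y$ over the segment from $\xi^{(v)}$ to $\xi^{(v+1)}$. By \eqref{Y2} and (X3), the sum $\sum_vr_v^y$ is $O(n^{a+2\theta})$, and its partial derivative with respect to any $\xi_w$ or $y_w$ is $O(n^{a+2\theta-1})$. Hence
$$\|\nabla\Phi\|=O\big(n^{a+2\theta-1/2}+\|\Gamma^-\|\|u\|\big).$$
This is $O(n^{2\theta-a})$ when \eqref{T1} and \eqref{T3} hold, and it is always $O(n)$.

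Let $\gamma=\E\Phi=O(n^{a+2\theta})$. This number is real, since $Y$ has real Taylor coefficients and $\mu_1$ is invariant under conjugation. Apply Lemma \ref{lsi}(ii) with $q=n^{1.6a}$ to the real and imaginary parts of $\Phi$. The $L^q$ norm of $\Phi-\gamma$ is then $O(n^{2\theta-0.2a})$. So, except with probability $\exp(-n^{1.6a})$,
\begin{equation}\label{T4}
|\Phi-\gamma|\le n^{-\theta}.
\end{equation}

Let $\cT$ be the event that \eqref{T1}--\eqref{T4} hold. Assume $\cT$, and let $y$ be small. The bound on partial derivatives gives
$$\sum_v(r_v^y-r_v)=O(n^{a+2\theta-1}\sqrt n\,\|y\|)=o(1).$$
By \eqref{Y2}, $\|u^y-u\|_\infty=O(n^{\theta-1/2}\|y\|)\le n^{2a-1/2}$. Finally, every coordinate of $u^y-u+\Gamma^+y$ is $O(\|y\|_\infty^2n\kappa)$ by Taylor's theorem. Thus $\|u^y-u\|=O(n^{3\theta-a/2})$ by \eqref{T1}. Together with \eqref{T3}, this gives $\langle u^y,u^y\rangle=\langle u,u\rangle+o(1)$, and the claim follows. \hfill$\Box$

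\medskip\noindent\textbf{Step III: changing the measure.}
Fix a small $y$. Let $u^*_v=u^y_v$ if $\max_{w\le v}|u^y_w|\le2n^{2a-1/2}$ and $\sum_{w\le v}|u^y_w|^2\le n^{4\theta}$, and let $u^*_v=0$ otherwise. On $\cT$ we have $u^*=u^y$. Put $s=y+u^*$. Then $s_v$ is determined by $\xi_1,\dots,\xi_{v-1}$, and always
$$\|s\|_\infty\le3n^{2a-1/2},\qquad\|s\|^2=O(n^{a+3\theta}),\qquad\sum_v|s_v|^3=o(1).$$

For a fixed $\sigma\in\C$ with $|\sigma|<1/4$ and an entire function $g$, identity \eqref{moments} gives
$$\int(1+\sigma)e^{-\sigma z}g(z)\,d\mu_{1/(1+\sigma)}=g(0)+g'(0)=\int g\,d\mu_1.$$
Let $L=\prod_v\rho_{1/(1+s_v)}(z_v)/\rho_1(z_v)$. This is a positive random variable with mean $1$. Integrating over $z_n,\dots,z_1$ in this order, we see that every entire function $W$ satisfies
$$\E W(\xi)=\E\Big[L\,W(\xi)\prod_v(1+s_v)e^{-s_vz_v}\Big].$$
No analyticity of $s_v$ is needed here, because $s_v$ is a constant when we integrate over $z_v$. Apply this to the integrand of $I^y$. Since $\prod(1+s_v)e^{-s_v}=\exp(-\frac12\langle s,s\rangle+o(1))$, we obtain
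\begin{equation}\label{tilted}
I^y=\E\Big[L\,F(\xi)\exp\Big(-Q(\xi)-\langle u^*,\xi\rangle-\tfrac12\langle s,s\rangle+o(1)\Big)\Big].
\end{equation}

On $\cT$, the integrand in \eqref{tilted} equals $(1+o(1))L\exp(\gamma-\frac12\langle y,y\rangle)$. This follows from (X1), \eqref{Yy}, \eqref{tele} and Claim \ref{conc}.

The $v$th factor of $L$ is $1+O(|s_v|)$ and has conditional mean $1$. Hence $\E L^5\le\exp(O(n^{a+3\theta}))$. By \eqref{F5}, \eqref{Q5} and \eqref{hoeff}, the same bound holds for the fifth absolute moments of $F(\xi)$, $e^{-Q(\xi)}$ and $e^{-\langle u^*,\xi\rangle}$. H\"older's inequality now bounds both the contribution of $\cT^c$ to \eqref{tilted} and $\E[L1_{\cT^c}]$ by $\exp(-\Omega(n^{1.6a}))$. As $|\gamma-\frac12\langle y,y\rangle|=O(n^{a+3\theta})$, these errors are negligible. So, uniformly for small $y$,
$$I^y=(1+o(1))\exp\big(\gamma-\tfrac12\langle y,y\rangle\big),$$
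and the exponential is a positive real number.

\medskip\noindent\textbf{Step IV: averaging over $y$.}
By \eqref{eig} and Markov's inequality, $\|y\|^2=O(n^{a+2\theta})$ with probability at least $1/2$. Hence the small vectors $y$ contribute at least $\exp(-O(n^{a+2\theta}))$ to the real part of \eqref{HS}. By \eqref{hoeff} and \eqref{chi}, $\E_{g,\xi}|e^{\langle y,\xi\rangle}|^5\le\exp(O(n^{a+2\theta}))$. So by \eqref{F5}, \eqref{Q5} and H\"older's inequality, the other vectors $y$ contribute at most $\exp(-\Omega(n^{a+3\theta}))$ in absolute value. Since $I(t)$ is real and $a+2\theta<0.06$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{coef}.}
Write $f(\one+tz^\circ)=\sum_{j=0}^nt^jf_j(z)$, where $f_j$ is homogeneous of degree $j$. As $z^\circ=\xi^\circ$, we have $I(t)=\sum I_jt^j$ with $I_j=\E f_j(z)$. By \eqref{moments}, $I_j$ is the sum of the coefficients of the multilinear monomials of $f_j$. By homogeneity, $f(z)=\sum_j\avg(z)^{n-j}f_j(z)$. So the coefficient of $z_1\cdots z_n$ in $f$ is
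$$\sum_{j=0}^n\frac{(n-j)!}{n^{n-j}}I_j=\frac{n!}{n^n}\,\E I(\tau).$$
Here $n/\tau$ is a sum of $n+1$ independent exponential variables of mean $1$, so that $\E\tau^j=n^j(n-j)!/n!\le e^j$ for $j\le n$.

The event $\cE=\{\tau\notin[1/2,2]\}$ has probability $e^{-\Omega(n)}$. By Lemma \ref{expmom}, (X1) and Cauchy's estimate on $|t|=4$, we have $|I_j|\le4^{-j}\exp(O(n^{5\theta}))$. For $j\le n/2$ use $\E[\tau^j1_\cE]\le e^j\Pr(\cE)^{1/2}$, and for $j>n/2$ use $\E\tau^j\le e^j$. This gives $\E[|I(\tau)|1_\cE]\le e^{-\Omega(n)}$. Lemma \ref{positive} now shows that $\E I(\tau)>0$. \hfill$\Box$

\subsection{A criterion for tight Hamiltonicity}

A \emph{tight walk} on a $k$-graph is a stationary Markov chain $(x_i)_{i\in\mathbb Z}$ whose states are the ordered edges and which has the form $x_i=(v_i,\dots,v_{i+k-1})$. We assume that its stationary distribution $\pi$ is positive. Let $P$ be its transition operator on $L^2(\pi)$, and let $J$ be the orthogonal projection onto the constants. A \emph{run} is a block of consecutive terms of $(v_i)$.

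\begin{definition}
A tight walk is \emph{$\eta$-good} if the following hold:
\begin{enumerate}
\item[(W1)] $v_1$ is uniformly distributed on $V$.
\item[(W2)] $\|P^k-J\|\le\eta$. Moreover, every $g:V\to\C$ with $\sum_vg(v)=0$ satisfies $\|\E[g(v_{k+1})\mid x_1]\|_{L^2}\le\eta\|g(v_1)\|_{L^2}$.
\item[(W3)] For all $u,v\in V$ and $k\le j\le\ln n$, the probability that $v_1,\dots,v_j$ has at least two old terms is at most $8^j(\ln n)^5/n^2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{criterion}
For every $k\ge3$ there is $\eta>0$ such that, for large $n$, every $k$-graph with an $\eta$-good tight walk contains a tight Hamilton cycle.
\end{theorem}

\begin{proof}
Let $D$ be the operator that multiplies by $z_v$ at every state whose last vertex is $v$. Put $f(z)=\operatorname{tr}(PD)^n$. This polynomial is a weighted sum over closed walks of length $n$, and the monomial of a walk records its vertices. If $z_1\cdots z_n$ has a nonzero coefficient, then some closed walk visits each vertex once, and it is a tight Hamilton cycle. So it suffices to verify the hypotheses of Theorem \ref{coef} when $\eta$ is small.

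\medskip\noindent\textbf{Conditions (X1) and (X2).}
Let $\widehat D$ multiply by $\prod_{v\in e}z_v$ at every ordering of the edge $e$. Then $(PD)^k=P^k\widehat D$. Put $R=P^k-J$ and $K=100^k$, and define the polynomials
$$\alpha_j(z)=\E_\pi\big[\widehat D(R\widehat D)^j\one\big],\qquad j\ge0.$$
For $\|z\|_\infty\le100$ we have $|\alpha_j|\le K(K\eta)^j$.

Now let $z=\one+x^\circ$ with $x\in\mathbb D$, so that $\|z\|_\infty\le81$. By (W1), the product of any at most $k$ of the variables $z_{v_i}$ differs from $1$ by $O(\|x\|/\sqrt n)$ in $L^2$. Since $RJ=JR=0$, for $j\ge1$ we get
$$\alpha_j=\E_\pi\big[(\widehat D\one-\one)\cdot(R\widehat D)^{j-1}R(\widehat D\one-\one)\big]=O\big((K\eta)^j\|x\|^2/n\big).$$
By (W1) and the second part of (W2),
$$\alpha_0-1=\sum_{i=2}^k\E\big[(z_{v_1}\cdots z_{v_{i-1}}-1)(z_{v_i}-1)\big]=O(\eta\|x\|^2/n).$$
Put $\varphi(\zeta)=\alpha_0-1+\sum_{j\ge1}\alpha_j\zeta^{-j}$. For $|\zeta|\ge4^{-k}$ we have $\varphi(\zeta)=O(\eta\|x\|^2/n)$, and hence $|\varphi(\zeta)|\le1/4$. In this region $\zeta-R\widehat D$ is invertible. As $J\widehat D$ has rank at most one,
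$$\det(\zeta-P^k\widehat D)=\det(\zeta-R\widehat D)\cdot\frac{\zeta-1-\varphi(\zeta)}{\zeta}.$$
By Rouch\'e's theorem, $(PD)^k$ has exactly one eigenvalue $\Lambda$ in this region, counted with multiplicity, and $\Lambda-1=O(\eta\|x\|^2/n)$.

Consequently $PD$ has one eigenvalue $\lambda$ with $\lambda^k=\Lambda$, and all its other eigenvalues have modulus below $1/4$. The eigenvalue $\lambda$ is continuous in $x$ and equals $1$ at $x=0$. Thus $\lambda=\exp(k^{-1}\ln\Lambda)$, with the principal logarithm. Set $X(x)=\frac nk\ln\Lambda$. This function is real for real $x$ and satisfies (X2). Also $f(z)=e^{X(x)}+O(n^k4^{-n})$ and $|e^{X(x)}|\ge2^{-n}$, which gives (X1).

\medskip\noindent\textbf{Condition (X3).}
The argument principle and an integration by parts give
\begin{equation}\label{contour}
\ln\Lambda=-\frac1{2\pi i}\oint_{|\zeta-1|=1/2}\ln\Big(1-\frac{\varphi(\zeta)}{\zeta-1}\Big)\frac{d\zeta}\zeta.
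\end{equation}
The right side is an analytic function of $z$ near each point $\one+x^\circ$. For a multiset $B$ of between one and four vertices, let $\partial^B$ be the corresponding derivative in $z$, and put $S(B)=\sum_j2^j|\partial^B\alpha_j|$. Differentiating \eqref{contour}, we find that $\partial^B\ln\Lambda$ is bounded by a constant times the sum of $\prod_iS(B_i)$ over the partitions of $B$ into nonempty parts $B_i$.

Let $\ell=\lceil20\ln n/\ln(1/\eta)\rceil$. Let $q_r(B)$ be the probability that $r$ independent runs of length $k(\ell+1)$ together contain $B$, with multiplicities. For small $\eta$ this length is at most $\ln n$.

By Cauchy's estimate, the terms of $S(B)$ with $j>\ell$ add up to $O(n^{-10})$. For $j\le\ell$, expand each $R$ as $P^k-J$. This writes $\alpha_j$ as a signed sum of $2^j$ expectations. Each is the expectation of a product of $k(j+1)$ variables $z_v$, whose indices form independent runs. When we apply $\partial^B$, we select $|B|$ positions that carry the vertices of $B$. Any given positions lie in at most four runs, so they carry these vertices with probability at most $q_4(B)$. Since $q_4(B)\ge n^{-4}$, for small $\eta$ we obtain
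$$S(B)=O\big(4^\ell100^{k(\ell+1)}(\ln n)^5q_4(B)\big)\le n^{\theta/20}q_4(B).$$
It follows that $\partial^B\ln\Lambda=O(n^{\theta/5}q_{16}(B))$.

Differentiation with respect to $x_v$ acts on functions of $z$ as $\partial_v-\frac1n\sum_w\partial_w$. For $r\le20$ we have
\begin{equation}\label{extra}
\sum_wq_r(B+w)\le20\ln n\cdot q_r(B),\qquad\frac1nq_r(B)\le q_{r+1}(B+v).
\end{equation}
Therefore $M(B)\le n^{1+\theta/4}q_{20}(B)$.

By (W3), a single run contains the multiset $\{u,v\}$ with probability at most $n^{\theta/10-2}$. By (W1), it contains a given vertex with probability at most $\ln n/n$. Hence $q_{20}(\{u,v\})=O(n^{\theta/10-2})$.

Next consider $\sum_wq_{20}(\{u,w,w\})$. If all three occurrences are in one run, then that run has two old terms, and there are at most $\ln n$ choices of $w$ in it. Otherwise one occurrence is alone in its run. For each $w$, this second case has probability $O(n^{\theta/10-2}\ln n/n)$. So the sum is $O(n^{\theta/10-2}\ln n)$. These two bounds and the first inequality in \eqref{extra} give all four estimates in (X3).
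\end{proof}

\subsection{Properties of $G^{(k)}(n,d/n)$}

A sequence of vertices is a \emph{trail} in a $k$-graph if every $k$ consecutive terms form an edge and every $k+1$ consecutive terms are distinct. In this usage a trail may repeat edges.

\begin{lemma}\label{random}
For every fixed $d\ge10$, the $k$-graph $G\sim G^{(k)}(n,d/n)$ typically has the following properties:
\begin{enumerate}
\item[(P1)] Let $A$ be a $(k-2)$-set. Let $U$ be a set of at most $2n/d$ vertices that includes all vertices of degree above $2d$ in the link of $A$. Then the adjacency matrix of the link on $V\setminus(A\cup U)$ is within $O(\sqrt d)$, in norm, of the matrix with all entries $d/n$.
\item[(P2)] Let $H\subseteq G$ have all face degrees at most $2d$. For all $u,v\in V$ and $k\le j\le\ln n$, the number of trails $v_1,\dots,v_j$ in $H$ with at least two old terms is $O(n^{k-3}(4d)^{j-k+1}\ln^4n)$.
\end{enumerate}
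\end{lemma}

\begin{proof}
For (P1), apply Theorem \ref{llv} with $r=k$ to each link and take a union bound.

For (P2), fix $u,v,j$, and let $N$ be the largest number of such trails over all choices of $H$. Put $q=\lceil\ln n\rceil$. Then $N^q$ is at most the number of $q$-tuples of such trails in $G$ whose union has all face degrees at most $2d$. We bound the expected number of these tuples by writing down the trails one after another, vertex by vertex. Each edge receives the factor $d/n$ when it first appears.

Call a vertex \emph{known} if it is $u$ or $v$ or has already been written down. There are at most $m=qj+2$ known vertices. For each of the first $k-1$ positions of a trail, we choose an unknown vertex (weight at most $n$) or a known one (weight at most $n\cdot m/n$). At each later position there are three options:
\begin{itemize}
\item choose an unknown vertex, with total weight at most $d$;
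\item choose a known vertex that creates a new edge, with total weight at most $d\cdot m/n$;
\item reuse an edge, with total weight at most $2d$.
\end{itemize}
Call a position \emph{costly} if it incurs the factor $m/n$.

We claim that every trail has two costly positions. If it never reuses an edge, then its old terms are costly. Otherwise, suppose that it first reuses an edge $e$ at position $i+1$. Then $e$ contains $v_{i-1}$ and $v_i$, since $k\ge3$. The edge $e$ was not created at position $i$ of this trail, because $v_{i+1}\ne v_{i-k+1}$. It was not created at position $i-1$ either, because $v_i\notin\{v_{i-k},\dots,v_{i-1}\}$. So both $v_{i-1}$ and $v_i$ were known when they were written down, and both positions are costly.

It follows that $\E N^q\le\big((m/n)^2(2n)^{k-1}(4d)^{j-k+1}\big)^q$. By Markov's inequality, $N$ exceeds $e^4$ times the quantity in parentheses with probability at most $n^{-4}$. A union bound over $u,v,j$ completes the proof.
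\end{proof}

\section{The tight Hamiltonicity game}

\subsection{Breaker's win}

\noindent\textbf{Proof of Theorem \ref{breaker}.}
There are at most $(n-1)!$ tight Hamilton cycles, each with $n$ edges. If $b\ge(1+\eps)n/e$ and $n$ is large, then $(1+b)^{n-1}>(n-1)!$. So Theorem \ref{beck} applies. \hfill$\Box$

\subsection{Maker's win}

\noindent\textbf{Proof of Theorem \ref{maker}.}
Let $\eta$ be given by Theorem \ref{criterion}. Choose $\eps>0$ small in terms of $k$ and $\eta$, and then choose $d$ large in terms of $k$ and $\eps$. Put $p=d/n$ and $c=1/(28kd^2)$.

Fix a deterministic strategy of Breaker. We give a randomized strategy for Maker that beats it with positive probability. This suffices, as in \cite{BL,K,FGKN}: the game is finite and has perfect information, so if no strategy of Breaker always wins, then Maker has a winning strategy. Generating a random structure during the game by tossing coins is an idea of \cite{FKN}. Our rule for the order of the tosses is different.

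\medskip\noindent\textbf{Maker's strategy.}
Every $k$-set has its own coin, which succeeds with probability $p$ and is tossed exactly once. Maker keeps a stack of faces, initially empty. Ties are broken by a fixed rule.
\begin{itemize}
\item Whenever Breaker claims a $k$-set whose coin is untossed, that coin is tossed. If it succeeds, the $k$-set is called \emph{lost}, and its $k$ faces are pushed onto the stack.
\item In his own turn, Maker repeats the following step until a coin succeeds, and then he claims the corresponding $k$-set. If the stack is empty, he tosses any untossed coin. Otherwise he tosses the coin of a $k$-set containing the top face, or removes this face if all such coins have been tossed.
\end{itemize}
A $k$-set with an untossed coin is free, so these moves are legal. Once all coins have been tossed, Maker plays arbitrarily. The successful $k$-sets form a $k$-graph $G\sim G^{(k)}(n,p)$, and Maker owns every edge of $G$ that is not lost.

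The analysis has three stages. First we show that few faces are damaged. Then we remove the damaged faces. Finally we construct an $\eta$-good walk on what remains.

\medskip\noindent\textbf{Stage I: damaged faces.}
Call a face \emph{bad} if its degree in $G$ is above $(1+\eps)d$, or is below $(1-\eps)d$, or if the face lies in more than $\eps d$ lost edges.

\begin{claim}\label{bad}
For every set $\cE$ of $k$-sets and every set $\cD$ of faces,
$$\Pr(\cE\subseteq G\text{ and every face in }\cD\text{ is bad})\le(9p)^{|\cE|}d^{-3|\cD|}.$$
\end{claim}

\noindent\textbf{Proof of Claim \ref{bad}.}
Condition on $\cE\subseteq G$. If all faces of $\cD$ are bad, then at least a third of them are bad for the same reason. Since $d$ is large, a union bound over subsets of $\cD$ reduces the claim to the following statement. For each of the three reasons, the conditional probability that $s$ given faces are all bad for that reason is at most $9^{|\cE|}\exp(-\Omega(\eps^2ds))$.

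The sum of the degrees of the $s$ faces is a sum of independent terms, each between $0$ and $k$. Without the conditioning its mean is $(1+o(1))ds$, and the conditioning adds between $0$ and $k|\cE|$ to it. The exponential moment bound with parameter $\pm\eps/(2k)$ therefore settles the first two reasons.

Consider the third reason. The \emph{period} of one of the $s$ faces begins just after the first lost edge containing it is found. It ends when the copy of the face pushed at that moment leaves the stack. Every other lost edge containing this face is found during its period. Call a toss \emph{critical} if it occurs during at least one of the periods. Whether a toss is critical is determined before it is made.

Let $T_B$ be the number of critical tosses caused by Breaker's claims, and let $h$ of them be successful. Let $T_M$ be the number of critical tosses in Maker's turns, and let $r$ of them be successful. If each of the $s$ faces lies in more than $\eps d$ lost edges, then
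\begin{equation}\label{hlarge}
kh\ge(\eps d-1)s.
\end{equation}

During a period, Maker works only on faces pushed at its beginning or later. Hence $T_M\le kn(h+s)$. If a turn of Breaker contains a critical toss, then either a period begins in this turn, or some period was running throughout Maker's preceding turn. In the latter case that turn of Maker ended with a critical success. Hence $T_B\le b(r+s)$.

Put $\sigma=1/(4kd)$, and follow the quantity
$$Z=\exp\big(2h+\sigma r-p(e^2-1)T_B-p(e^\sigma-1)T_M\big)$$
through the sequence of tosses. A toss outside $\cE$ does not increase it in expectation, and a toss in $\cE$ multiplies it by at most $e^2$. Thus $\E Z\le e^{2|\cE|}$ at the end. On the other hand,
$$p(e^2-1)T_B\le7cd(r+s)=\sigma(r+s),\qquad p(e^\sigma-1)T_M\le(h+s)/2.$$
So $Z\ge e^{h-s}$. Markov's inequality and \eqref{hlarge} finish the proof. \hfill$\Box$

\medskip\noindent\textbf{Stage II: cleaning.}
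We delete faces one at a time, for as long as possible. A face may be deleted if it is bad, or if at least $\eps d$ edges of $G$ contain both it and a previously deleted face. Put $q=\lceil n/d\rceil$.

\begin{claim}\label{clean}
Typically, every $(k-2)$-set lies in fewer than $q$ deleted faces.
\end{claim}

\noindent\textbf{Proof of Claim \ref{clean}.}
Suppose not, and stop the deletions at the first moment when some $(k-2)$-set lies in $q$ deleted faces. Call these $q$ faces the roots. At this moment every $(k-2)$-set lies in at most $q$ deleted faces.

Put $m=\lfloor\eps d/k\rfloor$. Every edge has $k$ faces. So by Hall's theorem we can assign $m$ edges of $G$ to each deleted face $S$ that is not bad, with no edge assigned twice, such that each of these edges has the form $S\cup S'$ for another deleted face $S'$. Fix such a face $S'$ for each assigned edge.

We encode this situation by a \emph{record}. Start with the list of roots in a fixed order, and process the listed faces in turn. If the current face $S$ is bad, mark it. Otherwise, write down its $m$ faces $S'$ in some order, appending each one to the list unless it is already there. Give a record with $t$ unmarked faces the weight $(m!)^{-t}$. The different orders produce distinct records of total weight $1$.

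Now consider all possible records in which the edges $S\cup S'$ are distinct and each $(k-2)$-set lies in at most $q$ listed faces. Say that such a record \emph{occurs} if its edges belong to $G$ and its marked faces are bad. It suffices to show that the expected total weight of the occurring records is $o(1)$. By Claim \ref{bad}, we may charge $9p$ for each edge and $d^{-3}$ for each marked face.

Given $S$, there are at most $kq$ choices of a face $S'$ that is already listed, and at most $kn$ choices of a new one. Charge a further factor $d^{-2}$ for each new face. Then the processing of one face has total charged weight at most
$$d^{-3}+\frac{(9pkq+9pknd^{-2})^m}{m!}\le d^{-3}+\frac{(27k)^m}{m!}\le d^{-2}.$$
By induction on the maximum number of processing steps allowed, the ways of completing a record with $j$ unprocessed faces have total weight at most $d^{-2j}$. So the expected total weight is at most
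$$n^{k-2}\binom nqd^{-2q}\le n^{k-2}(e/d)^q=o(1).\eqno\Box$$

Fix an outcome in which Claim \ref{clean} and both properties of Lemma \ref{random} hold. Call a face \emph{alive} if it was not deleted. Let $H$ consist of the edges of $G$ that are not lost and all of whose faces are alive. Maker owns $H$. Every alive face has degree between $(1-3\eps)d$ and $(1+\eps)d$ in $H$, and it lies in at most $2\eps d$ edges of $G\setminus H$.

\medskip\noindent\textbf{Stage III: the walk.}
We first make $H$ regular by weighting its edges. Put $\Delta=\frac d{k-1}\binom{n-1}{k-2}$. Let $N_{uv}$ be the number of edges of $H$ containing $u$ and $v$, so that $N_{vv}$ is the degree of $v$. By Claim \ref{clean}, all but an $O(1/d)$ fraction of the faces containing $v$ are alive. Hence $N_{vv}=(1+O(\eps))\Delta$. Counting through faces also gives
$$N_{uv}\le(1+O(\eps))\frac{(k-1)\Delta}n\quad\text{for }u\ne v,\qquad\sum_{u\ne v}N_{uv}=(k-1)N_{vv}.$$
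Let $J_n$ be the matrix with all entries $1/n$. These estimates show that each row of $N/\Delta$ is within $O(\eps)$, in the $\ell_1$ norm, of the corresponding row of $I+(k-1)J_n$. The inverse of the latter matrix is $I-\frac{k-1}kJ_n$, which has norm at most $2$ on $\ell_\infty$. So there is a vector $\beta$ with $\|\beta\|_\infty=O(\eps)$ and $(N\beta)_v=\Delta-N_{vv}$ for all $v$. The weights
$$w(e)=1+\sum_{v\in e}\beta_v=1+O(\eps)$$
then add up to exactly $\Delta$ at every vertex.

Let $S$ be an alive face, and let $w_1,\dots,w_m$ be the weights of the edges $e_1,\dots,e_m$ of $H$ containing it. Put $W=\sum w_i$ and $\omega_i=w_i^2/W$. For $i\ne j$ define
$$w_{ij}=\frac{w_iw_j}W+\frac{\omega_i+\omega_j}{m-2}-\frac{\sum_l\omega_l}{(m-1)(m-2)}.$$
These numbers are symmetric in $i,j$ and equal $(1+O(\eps))/d$. A direct calculation gives $\sum_{j\ne i}w_{ij}=w_i$.

Define a tight walk as follows. Suppose that the current state is an ordering of $e_i$ whose last $k-1$ vertices form $S$. Choose $j\ne i$ with probability $w_{ij}/w_i$, drop the first vertex, and append the vertex of $e_j\setminus S$. By the symmetry of $w_{ij}$, the distribution $\pi$ proportional to $w$ is stationary. Each state has probability $(1+O(\eps))/(dn^{k-1})$ under $\pi$. We check that this walk is $\eta$-good.

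\medskip\noindent\emph{Condition (W1).} This holds because the weights add up to $\Delta$ at every vertex.

\medskip\noindent\emph{Condition (W3).} Every run is a trail in $H$. A given trail with $j$ terms has probability at most $2d^{-1}n^{1-k}(2/d)^{j-k}$. Multiplying by the bound in (P2) gives $O(8^j\ln^4n/n^2)$, as required.

\medskip\noindent\emph{Condition (W2).} Give $V^{k-1}$ the uniform probability measure. Let $\Pi$ be multiplication by the indicator of the orderings of alive faces. Define two operators on $L^2(V^{k-1})$ by
\begin{align*}
Tg(v_1,\dots,v_{k-1})&=\frac1n\sum_{v\in V}g(v_2,\dots,v_{k-1},v),\\
Bg(v_1,\dots,v_{k-1})&=\frac1d\sum_{v:\,\{v_1,\dots,v_{k-1},v\}\in H}g(v_2,\dots,v_{k-1},v).
\end{align*}
Both split into blocks indexed by $(v_2,\dots,v_{k-1})$. If these vertices form a $(k-2)$-set $A$, then the block of $B$ is $1/d$ times the adjacency matrix of the link of $A$ in $H$. Otherwise the blocks of $B$ and of $\Pi T$ are zero.

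Apply (P1), with $U$ the set of vertices $v$ for which the face $A\cup\{v\}$ was deleted. Outside $U$, the links of $A$ in $G$ and in $H$ differ by a graph of maximum degree at most $2\eps d$. Hence $\|B-\Pi T\Pi\|=O(\eps)$. By Claim \ref{clean} and the Cauchy--Schwarz inequality, $\|\Pi T(I-\Pi)\|\le\sqrt{(q+k)/n}=O(\eps)$. Induction on $j$ now gives
\begin{equation}\label{mix}
\|B^j-\Pi T^j\|=O(\eps)\qquad\text{for }1\le j\le k-1.
\end{equation}

For $g\in L^2(V^{k-1})$, let $g^\sharp\in L^2(\pi)$ be $g$ evaluated at the last $k-1$ vertices of a state. For $F\in L^2(\pi)$, let
$$F^\flat(v_1,\dots,v_{k-1})=\frac1d\sum_{v:\,\{v_1,\dots,v_{k-1},v\}\in H}F(v_1,\dots,v_{k-1},v).$$
Both maps have norm $O(1)$, and $(g^\sharp)^\flat=Bg$. The matrix of $F\mapsto PF-(F^\flat)^\sharp$ has absolute row and column sums $O(\eps)$. Since $\pi$ is nearly uniform on the states, this map has norm $O(\eps)$. Together with \eqref{mix}, this shows that
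$$P^kF=(\Pi T^{k-1}F^\flat)^\sharp+O(\eps\|F\|)\qquad\text{in }L^2(\pi).$$
The first term is a constant function, because $T^{k-1}$ averages over all coordinates. The constant nearest to $P^kF$ is $JF$, so $\|P^k-J\|=O(\eps)$.

Finally, let $g$ depend only on the last coordinate and have mean zero. Then $Tg=0$, so $Pg^\sharp=(Bg)^\sharp+O(\eps\|g\|)=O(\eps\|g\|)$ by \eqref{mix}. Both parts of (W2) follow when $\eps$ is small.

\medskip
By Theorem \ref{criterion}, $H$ contains a tight Hamilton cycle. Thus Maker typically wins against the chosen strategy of Breaker, and the theorem is proved. \hfill$\Box$

\section{Concluding remarks and open questions}

We have shown that the critical bias of $\mathcal H_k(n)$ lies between $c_kn$ and $(1+o(1))n/e$ for every $k\ge3$. Three questions remain.

\textbf{The constant.} Our $c_k$ is very small, since Theorem \ref{criterion} requires very fast mixing. We do not know whether $b^*=(1+o(1))n/e$, which is the value suggested by random hypergraphs.

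\textbf{Other overlaps.} For $2\le\ell\le k-2$, Theorem \ref{beck} bounds the critical bias of the Hamilton $\ell$-cycle game by $O(n^{k-\ell})$, whereas our lower bound is only linear. We expect the upper bound to be the right order. Theorem \ref{coef} does not refer to tight cycles, so it may be useful here.

\textbf{Algorithms.} Maker's randomized strategy is efficient, but the proof does not locate the cycle in his hypergraph. Can Maker win against a linear bias and also exhibit his cycle in polynomial time?

\end{document}
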